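# Higher rank $(q,t)$-Catalan polynomials: short proofs and a corrected finite shuffle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** González, Simental and Vazirani state three main theorems on higher rank $(q,t)$-Catalan polynomials. We give short direct proofs of the first two: the equality with truncated Hikita polynomials, and the paving of parabolic affine Springer fibers by cells of dimension $\mathtt{codinv}$. The third, a finite Rational Shuffle Theorem, is false as stated, in every rank. We prove a corrected version for all ranks and all coprime $(m,n)$ by computing one trace. The proof uses neither the elliptic Hall algebra nor the Rational Shuffle Theorem.

## 1. Introduction

A *shuffle theorem* applies an operator to the constant function $1$ and obtains a generating function for parking functions. The rational version was conjectured by Gorsky–Neguţ [GN] and proved by Mellit [Me]. González, Simental and Vazirani [GSV] studied its analogue in $r$ variables from the sides of combinatorics, geometry and representation theory, with one main theorem for each.

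We treat all three using the functions $f:\mathbb Z\to\mathbb Z$ with $f(a+m)=f(a)+r$ and $f(a+n)\ge f(a)$. These are the affine compositions of [GSV]. They index the monomials of the Hikita polynomial, the cells of an affine Springer fiber, and the terms of a trace. No result of [GSV] is assumed.

Throughout, $m,n$ are coprime positive integers, $r\ge1$, and $\delta=(m-1)(n-1)/2$.

### 1.1. Semistandard parking functions and the Hikita polynomial

The polynomial $C^{(r)}_{(m,n)}$ enumerates rank $r$ semistandard parking functions by area, dinv and weight. The Hikita polynomial $\mathcal H_{(m,n)}$ [Hi] is a sum of fundamental quasisymmetric functions over ordinary parking functions.

**Theorem 1.1** (Thm. 2.4; [GSV, Thm. 1.3]). *We have $C^{(r)}_{(m,n)}(x_1,\dots,x_r;q,t)=\mathcal H_{(m,n)}(x_1,\dots,x_r,0,0,\dots;q,t)$.*

The method is classical standardization [Ge, HHLRU]. We carry it out by sorting $\mathbb Z$ according to the values of $f$. This one step replaces the separate arguments of [GSV] about cosets, inversions, underlying paths and descents.

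### 1.2. Affine Springer fibers

Let $\mathcal X$ be the disjoint union of the parabolic affine Springer fibers $\mathcal X^{\mathbf w}_{(m,n)}$, over the weak compositions $\mathbf w$ of $m$ with $r$ parts.

**Theorem 1.2** (Thm. 3.1; [GSV, Thm. 1.5]). *The variety $\mathcal X$ has an affine paving indexed by the rank $r$ semistandard parking functions. The cell of $(\mathsf D,\Upsilon)$ has dimension $\delta-\mathtt{dinv}(\mathsf D,\Upsilon)$.*

Pavings of this kind go back to [LS, GKM, Pi, Hi], and we use the coordinates of [GMV]. In [GSV], elimination gives an upper bound for the dimension. The lower bound needs a comparison with complete flags and the known theorem for them. We show that the equations form a triangular system, so the cell is a graph and neither bound is needed. For complete flags this is essentially the argument of [GMV].

### 1.3. DAHA and a Finite Rational Shuffle Theorem

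The spherical double affine Hecke algebra $\mathbb{SH}(r)^{++}$ has generators $P^{(r)}_{(m,n)}$ and a polynomial representation on the ring $\Lambda_r$ of symmetric polynomials. Theorem 1.6 of [GSV] asserts that, in some isomorphic representation, $P^{(r)}_{(m,n)}\cdot1=C^{(r)}_{(m,n)}$ for all coprime $m,n$. **This is false for every $r$** (Proposition 4.7). The correct statement involves a plethystic substitution.

**Theorem 1.3** (Thm. 4.5, Cor. 4.6). *Normalize the generators as in (4.3). In the polynomial representation,*
$$P^{(r)}_{(m,n)}\cdot1=\mathcal H_{(m,n)}\big[(1-t)(x_1+\dots+x_r);q,t\big].$$
*In an isomorphic representation, $P^{(r)}_{(m,n)}\cdot 1=C^{(r)}_{(m,n)}$ whenever $m\le r$.*

Through the stable limit of Schiffmann–Vasserot [SV1, SV2], this is a form of the coprime case of Mellit's theorem, so what we offer is the proof. Earlier proofs, which cover more general slopes, go through the Dyck path algebra [Me, DIIP] or through the shuffle algebra and a Cauchy identity for nonsymmetric Hall–Littlewood polynomials [BHMPS]. Ours consists of four lemmas on Demazure–Lusztig operators.

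The closest earlier work is [BHMPS]. Lemmas 4.2 and 4.3(c) are versions of its winding argument and its Pieri rule, and braid identities like Lemma 4.2 also appear in [GL]. The ingredient we have not seen elsewhere is the trace formula of Lemmas 4.1 and 4.4, obtained by the usual exchange of rows and columns in a lattice model. It removes the shuffle algebra, and it replaces the nonsymmetric Cauchy identity by the fact that a trace can be computed in any basis.

### 1.4. Structure of the paper

Sections 2, 3 and 4 prove Theorems 1.1, 1.2 and 1.3, respectively. Sections 3 and 4 are independent of each other. The failure of the uncorrected statement is shown in §4.5.

## 2. Semistandard parking functions

### 2.1. Dyck paths and affine compositions

An ***$(m,n)$-Dyck path*** $\mathsf D$ runs from $(0,m)$ to $(n,0)$ by south and east steps, weakly below the diagonal. Let its vertical steps be $v_0,\dots,v_{m-1}$, where $v_j$ has top endpoint $(\xi_j,m-j)$, and put $\gamma_j=jn-m\xi_j$. A Dyck path is thus a sequence $0=\xi_0\le\dots\le\xi_{m-1}$ with all $\gamma_j\ge0$. Its *area*, the number of whole boxes between it and the diagonal, is $\sum_j\lfloor\gamma_j/m\rfloor$.

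A ***rank $r$ semistandard parking function*** is a path $\mathsf D$ with labels $\Upsilon(v_j)\in[1,r]$ that weakly increase down each column. Its *weight* records how often each label occurs.

**Definition 2.1.** Let $\mathcal F_r$ be the set of functions $f:\mathbb Z\to\mathbb Z$ with
$$f(a+m)=f(a)+r,\qquad f(a+n)\ge f(a),\qquad \min\{a: f(a)\ge1\}=0.$$
Call $f$ ***strict*** if $f(a+n)>f(a)$ for all $a$. Put
$$\mathtt{wt}(f)=(|f^{-1}(1)|,\dots,|f^{-1}(r)|),\qquad \mathtt{area}(f)=\#\{a\ge0:f(a)\le0\},$$
$$\mathtt{codinv}(f)=\#\{(a,h)\in[1,m]\times[1,n]: f(a+h)<f(a)\}.$$
Define $\mathtt{codinv}^*(f)$ in the same way, with $\le$ in place of $<$.

**Lemma 2.2.** *The rule $f(\gamma_j+km)=\Upsilon(v_j)+kr$ is a bijection from rank $r$ semistandard parking functions to $\mathcal F_r$. It preserves area and weight.*

*Proof.* The $\gamma_j$ represent all residues modulo $m$. So the rule matches arbitrary data $\xi_j\in\mathbb Z$, $\Upsilon(v_j)\in[1,r]$ with the functions satisfying $f(a+m)=f(a)+r$. Since $\{f\ge1\}=\bigcup_j(\gamma_j+m\mathbb Z_{\ge0})$, the condition on the minimum says that $\gamma_0=0$ and all $\gamma_j\ge0$. The same description shows that the areas agree, and the weights clearly do.

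For $j<m-1$,
$$f(\gamma_j+n)-f(\gamma_j)=\Upsilon(v_{j+1})-\Upsilon(v_j)+r(\xi_{j+1}-\xi_j).$$
This is nonnegative exactly when $\xi_j<\xi_{j+1}$, or $\xi_j=\xi_{j+1}$ and $\Upsilon(v_j)\le\Upsilon(v_{j+1})$. For $j=m-1$ there is no condition, since $\gamma_{m-1}+n$ is a positive multiple of $m$. ∎

We identify the two sets. The affine composition attached to $(\mathsf D,\Upsilon)$ in [GSV] is a translate $a\mapsto f(a+k)$, which changes none of the definitions below.

### 2.2. Standardization

***Parking functions*** are the bijections $\sigma\in\mathcal F_m$. Put $\mathtt{dinv}(\sigma)=\delta-\mathtt{codinv}(\sigma)$ and
$$J(\sigma)=\{k\in[1,m-1]:\sigma^{-1}(k+1)<\sigma^{-1}(k)\}.$$
A word $1\le i_1\le\dots\le i_m$ is *$J$-compatible* if $i_k<i_{k+1}$ for all $k\in J$. Let $Q_J$ be the sum of $x_{i_1}\cdots x_{i_m}$ over these words. We define
$$\mathcal H_{(m,n)}=\sum_\sigma q^{\mathtt{area}(\sigma)}t^{\mathtt{dinv}(\sigma)}Q_{J(\sigma)},\qquad 
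\mathcal H^*_{(m,n)}=\sum_\sigma q^{\mathtt{area}(\sigma)}t^{\mathtt{dinv}(\sigma)}Q_{[1,m-1]\setminus J(\sigma)}.$$

A weakly increasing word with letters in $[1,r]$ extends to a weakly increasing function $i:\mathbb Z\to\mathbb Z$ by $i_{k+m}=i_k+r$. Following [GSV], the ***standardization*** $\mathsf{std}(f)$ is the $\sigma$ such that $f=i\circ\sigma$ for such a word $i$, with $\sigma^{-1}$ increasing on each fiber of $i$. One sets $\mathtt{dinv}(f)=\mathtt{dinv}(\mathsf{std}(f))$ and
$$C^{(r)}_{(m,n)}=\sum_{f\in\mathcal F_r}q^{\mathtt{area}(f)}t^{\mathtt{dinv}(f)}x^{\mathtt{wt}(f)}.$$

**Lemma 2.3.** *Consider pairs $(\sigma,i)$, where $\sigma$ is a parking function and $i$ is a weakly increasing word with letters in $[1,r]$. Put $f=i\circ\sigma$.*

*(a) The pairs with $i$ compatible with $J(\sigma)$ correspond bijectively to $\mathcal F_r$. Here $\sigma=\mathsf{std}(f)$ and $\mathtt{codinv}(f)=\mathtt{codinv}(\sigma)$.*

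*(b) The pairs with $i$ compatible with the complement of $J(\sigma)$ correspond bijectively to the strict $f\in\mathcal F_r$. Here $\mathtt{codinv}^*(f)=\mathtt{codinv}(\sigma)$.*

*In both cases $\mathtt{area}(f)=\mathtt{area}(\sigma)$ and $x^{\mathtt{wt}(f)}=x_{i_1}\cdots x_{i_m}$.*

*Proof.* Given $f\in\mathcal F_r$, sort the integers $a$ by the value $f(a)$, breaking ties by increasing $a$. Let $\sigma(a)$ be the position of $a$, numbered so that $f^{-1}[1,r]$ occupies positions $1,\dots,m$. Then $\sigma(a+m)=\sigma(a)+m$ and $\{\sigma\ge1\}=\{f\ge1\}$. For $a<b$,
$$\sigma(b)<\sigma(a)\iff f(b)<f(a).\tag{2.1}$$
So $\sigma$ is a parking function with the same area and codinv as $f$. The word $i=f\circ\sigma^{-1}$ is weakly increasing, and the tie rule makes it $J(\sigma)$-compatible.

Conversely, given a compatible pair, $f=i\circ\sigma$ lies in $\mathcal F_r$. Compatibility says that $\sigma^{-1}$ increases on each fiber of $i$. Hence sorting $f$ returns $\sigma$, and $\sigma=\mathsf{std}(f)$. This proves (a).

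For (b), break ties by decreasing $a$. The right side of (2.1) becomes $f(b)\le f(a)$, so $\sigma$ is a parking function exactly when $f$ is strict. The rest is unchanged. ∎

**Theorem 2.4.** *The polynomial $C^{(r)}_{(m,n)}$ is the truncation of $\mathcal H_{(m,n)}$ to $x_1,\dots,x_r$. Moreover, $\mathtt{dinv}(f)=\delta-\mathtt{codinv}(f)$ for all $f\in\mathcal F_r$.*

*Proof.* Sum $q^{\mathtt{area}(\sigma)}t^{\mathtt{dinv}(\sigma)}x_{i_1}\cdots x_{i_m}$ over the pairs in Lemma 2.3(a). ∎

As in [GSV], $C^{(r)}_{(m,n)}$ therefore inherits the Schur positivity [GM] and the $q,t$-symmetry [Me] of $\mathcal H_{(m,n)}$. Symmetry in $x$ is reproved in §4.4. Part (b) of the lemma gives, for $\mathbf w$ with $r$ parts,
$$[x^{\mathbf w}]\,\mathcal H^*_{(m,n)}=\sum_{\substack{f\in\mathcal F_r\text{ strict}\\ \mathtt{wt}(f)=\mathbf w}}q^{\mathtt{area}(f)}t^{\delta-\mathtt{codinv}^*(f)}.\tag{2.2}$$

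## 3. Affine Springer Fibers

### 3.1. Affine partial flag varieties

A *lattice* is a $\mathbb C[[z^m]]$-module $L$ with $z^N\mathbb C[[z]]\subseteq L\subseteq z^{-N}\mathbb C[[z]]$ for some $N$. Let $\nu(L)$ be the set of orders of its nonzero elements. The variety $\mathcal F\ell^{\mathbf w}$ parametrizes chains of lattices $L_i\supseteq L_{i+1}$, $i\in\mathbb Z$, such that
$$L_{i+r}=z^mL_i,\qquad \dim L_i/L_{i+1}=w_i\ \ (1\le i\le r),\qquad |\nu(L_1)\setminus\mathbb Z_{\ge0}|=|\mathbb Z_{\ge0}\setminus\nu(L_1)|.$$
The ***affine Springer fiber*** $\mathcal X^{\mathbf w}_{(m,n)}$ is the closed subvariety where $z^nL_i\subseteq L_i$ for all $i$.

The *type* of a chain is the function $f(a)=\max\{i:a\in\nu(L_i)\}$. It has weight $\mathbf w$ and satisfies $f(a+m)=f(a)+r$. The chains of type $f$ form a Schubert cell $\mathcal S_f$, and these cells pave $\mathcal F\ell^{\mathbf w}$.

We recall the usual echelon coordinates on $\mathcal S_f$. An *inversion* is a pair $a<b$ with $f(a)>f(b)$, and its *height* is $b-a$. Pairs are taken modulo $(a,b)\sim(a+m,b+m)$, so there are finitely many inversions. For each $a$, the lattice $L_{f(a)}$ contains a unique element
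$$g_a=z^a+\sum_{b>a}u_{a,b}z^b,\qquad u_{a,b}=0\text{ unless $(a,b)$ is an inversion}.$$
The lattice $L_i$ is the closed span of the $g_a$ with $f(a)\ge i$. The $u_{a,b}$ indexed by inversions identify $\mathcal S_f$ with an affine space.

### 3.2. Dimensions of cells

A chain in $\mathcal X^{\mathbf w}_{(m,n)}$ has a type with $f(a+n)\ge f(a)$. Each element of $\mathcal F_r$ has exactly one translate satisfying the condition on $\nu(L_1)$. So the types that can occur correspond to the semistandard parking functions of weight $\mathbf w$.

**Theorem 3.1.** *For each such type $f$, the intersection $\mathcal S_f\cap\mathcal X^{\mathbf w}_{(m,n)}$ is an affine space of dimension $\mathtt{codinv}(f)$. These intersections pave $\mathcal X^{\mathbf w}_{(m,n)}$.*

*Proof.* Expand $z^ng_a=g_{a+n}+\sum_{b>a}c_{a,b}\,g_{b+n}$. The chain lies in the fiber exactly when $z^ng_a\in L_{f(a)}$ for all $a$, that is, when
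$$c_{a,b}=0\quad\text{whenever $b>a$ and $(a,b+n)$ is an inversion.}\tag{3.1}$$
For such a pair, $(a,b)$ is also an inversion, because $f(b)\le f(b+n)$. So each equation has its own variable $u_{a,b}$.

Comparing coefficients of $z^{b+n}$ gives
$$c_{a,b}=u_{a,b}-u_{a+n,b+n}-\sum_{a<e<b}c_{a,e}\,u_{e+n,b+n}.$$
By induction on $b-a$, the last sum is a polynomial in variables of height less than $b-a$.

For each $h\ge1$ choose $a_h$ with $f(a_h)\le f(a_h+h)$. This is possible because $f(a)\to\infty$ as $a\to\infty$. Order the pairs $(a,b)$ first by height $h$, and then by the place of $a$ modulo $m$ in the list
$$a_h,\ a_h-n,\ \dots,\ a_h-(m-1)n.$$
By coprimality, the list contains every residue. The first pair of each height is not an inversion, so it carries no variable and no equation. Every other pair $(a,b)$ comes after $(a+n,b+n)$.

Thus each equation in (3.1) expresses its own variable as a polynomial in earlier ones. The solution set is the graph of a polynomial map in the remaining variables. There is one equation for each inversion of height greater than $n$. So the number of remaining variables is the number of inversions of height at most $n$, which is $\mathtt{codinv}(f)$.

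Finally, intersecting the Schubert filtration with the fiber gives a filtration by closed subvarieties with these cells as its strata. ∎

Together with Theorem 2.4, this proves Theorem 1.2.

## 4. DAHA and a finite shuffle theorem

### 4.1. Spherical DAHA

We work over $K=\mathbb C(q,t^{1/2})$. For any list of variables $x_1,x_2,\dots$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
$$\kappa(x,x')=\frac{x-tx'}{x-x'},\qquad U_i=1+\kappa(x_i,x_{i+1})(s_i-1),\qquad T_i=t^{-1/2}U_i.$$
These are the Demazure–Lusztig operators. They satisfy the braid relations, they commute with multiplication by $s_i$-invariant functions, and
$$T_i-T_i^{-1}=t^{-1/2}-t^{1/2},\qquad T_ix_iT_i=x_{i+1}.\tag{4.1}$$
For a polynomial $G$, the definition gives
$$U_iG=s_iG\ \text{ at }x_{i+1}=0,\qquad U_iG=t\,s_iG+(1-t)G\ \text{ at }x_i=0.\tag{4.2}$$

On $K[x_1,\dots,x_r]$, let $S$ be the Hecke symmetrizer. It projects onto $\Lambda_r$, and $SU_i=S$. Put
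$$X=x_1,\qquad Y=U_1\cdots U_{r-1}\pi,\qquad \pi G=G(qx_r,x_1,\dots,x_{r-1}).$$
In the polynomial representation, the DAHA generator $X_1$ acts by $X$, and $Y_1$ acts by a scalar multiple of $Y$. See [GN, §2.3], whose $t$ is our $t^{-1}$. Set
$$b_i=\lfloor im/n\rfloor-\lfloor(i-1)m/n\rfloor,\qquad W_{m,n}=(YX^{b_n})\cdots(YX^{b_1}),$$
$$P^{(r)}_{(m,n)}=q^{-m}(1-t^r)\,SW_{m,n}S.\tag{4.3}$$

Up to normalization, this is the generator of [SV1, §2.2]. That generator is obtained from $\frac{1-t^r}{1-t}SY_1S$ by composing the automorphisms
$$(X_1,Y_1)\mapsto(X_1,Y_1X_1),\qquad (X_1,Y_1)\mapsto(X_1Y_1,Y_1),$$
which fix $S$. On words, the first substitution sends $W_{m,n}$ to $W_{m+n,n}$. The second sends it to $W_{m,m+n}$, because the $j$-th letter $X$ from the left in $W_{m,n}$ is preceded by $\lfloor(j-1)n/m\rfloor+1$ letters $Y$. Since $W_{0,1}=Y$, the Euclidean algorithm shows that the two generators differ by a scalar $c\,\alpha^m\beta^n$, with $c,\alpha,\beta$ depending only on $r$.

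### 4.2. The generator as a trace

Let $K[y]=K[y_1,\dots,y_n]$, with $U_i$ and $T_i$ now acting on the $y$ variables. For $G\in K[y]$, define
$$A(x)G=U_n\cdots U_1\,G(y_2,\dots,y_{n+1}),\qquad y_{n+1}=x.$$
By the braid relations, $A(x)$ commutes with $T_1,\dots,T_{n-1}$. Put $A=A(x_1)\cdots A(x_r)$.

Let $\iota$ send $G(y_1,\dots,y_{n-1})$ to $G(y_2,\dots,y_n)$. Let $\mathrm{ev}_j$ set the $j$-th variable to zero and renumber the others in order. For a linear map $M$ from $K[y_1,\dots,y_{n-1}]$ to $K[y_1,\dots,y_{n-1}][x_1,\dots,x_r]$, put
$$\operatorname{Tr}_qM=\sum_{\mu\in\mathbb Z_{\ge0}^{n-1}}q^{|\mu|}\,[y^\mu]\,My^\mu .$$
In each degree this is an ordinary trace, so it can be computed in any homogeneous basis.

**Lemma 4.1.** *We have $P^{(r)}_{(m,n)}\cdot1=\operatorname{Tr}_q(\mathrm{ev}_n\,A\,y^b\,\iota)$, where $y^b=y_1^{b_1}\cdots y_n^{b_n}$.*

*Proof.* We first replace the symmetrizer by an extra variable $z=x_0$. Let $X^+=z$, $Y^+$ and $W^+$ be the operators in the $r+1$ variables $z,x_1,\dots,x_r$. Then
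$$Y^+=R_1\cdots R_r\,q^{z\partial_z},\qquad R_jG=G+(1-t)\,x_j\,\frac{G-G|_{z\leftrightarrow x_j}}{z-x_j},$$
where $R_j$ is the operator $Us$ for the pair $(z,x_j)$.

Write $W^+1=Y^+F^+$ and $W_{m,n}1=YF$. Both $F^+$ and $W^+1$ are symmetric in $x_1,\dots,x_r$, since $X^+$ and $Y^+$ commute with $U_1,\dots,U_{r-1}$. Also $z$ divides $F^+$, since $b_n\ge1$. Finally, $R_r$ is the identity modulo $x_r$, so setting $x_r=0$ in $F^+$ gives $F(z,x_1,\dots,x_{r-1})$.

Put $G_j=U_j\cdots U_{r-1}\pi F^+$, and name the variables left by $\mathrm{ev}_j$ as $x_1,\dots,x_r$. By (4.2), for $0\le j<r$,
$$\mathrm{ev}_jG_j=t\,\mathrm{ev}_{j+1}G_{j+1}+(1-t)\,U_{j+1}\cdots U_{r-1}\pi F,$$
and $\mathrm{ev}_rG_r=0$. Applying $S$ and summing gives
$$(W^+1)|_{z=0}=(1-t^r)\,S\pi F=q^m\,P^{(r)}_{(m,n)}\cdot1.$$

Now give each factor $Y^+z^{b_i}$ its own copy $y_i$ of $z$, and write $R_{ij}$ for $R_j$ acting on $(y_i,x_j)$. The power of $z$ produced by the $i$-th factor is the input of the next. The first input and the last output are $z^0$. Summing over the intermediate exponents $\mu_1,\dots,\mu_{n-1}$ gives
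$$(W^+1)|_{z=0}=\sum_\mu q^{m+|\mu|}\,[y^\mu]\ \mathrm{ev}_n\,(R_{n1}\cdots R_{nr})\cdots(R_{11}\cdots R_{1r})\,y^b\,\iota y^\mu .$$
Operators $R_{ij}$ with no common variable commute, so the product regroups as $\prod_{j=1}^r(R_{nj}\cdots R_{1j})$. With $y_{n+1}=x_j$, the $j$-th group equals $U_n\cdots U_1s_1\cdots s_n$. It is applied to a polynomial free of $x_j$, so it acts as $A(x_j)$. ∎

Let $\rho=y_1T_1\cdots T_{n-1}$. The braid relations give $\rho T_i=T_{i+1}\rho$ for $i\le n-2$.

**Lemma 4.2.** *There is a product $\theta$ of the operators $T_2,\dots,T_{n-1}$ with $y^b=T_{n-1}\cdots T_1\,\theta\rho^m\theta^{-1}$. Consequently,*
$$P^{(r)}_{(m,n)}\cdot1=t^{-(n-1)/2}\operatorname{Tr}_q(\mathrm{ev}_1\,A\,\rho^m\,\iota).$$

*Proof.* For an arrangement $\varepsilon$ of $0,\dots,n-1$, define $T[\varepsilon]$ as follows. It is $1$ if $\varepsilon$ is increasing, and $T[s_i\varepsilon]=T_iT[\varepsilon]$ if $\varepsilon_i<\varepsilon_{i+1}$. Let $\varepsilon+1$ be obtained by adding $1$ modulo $n$ to every entry.

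Suppose $\varepsilon_j=n-1$. Then
$$T[\varepsilon]=T_j\cdots T_{n-1}\,\eta,\qquad T[\varepsilon+1]=T_{j-1}\cdots T_1\,\eta^+.$$
Here $\eta$ is the word in $T_1,\dots,T_{n-2}$ that arranges the other entries, and $\eta^+$ is that word with its indices raised by one. Since $\eta^+\rho=\rho\eta$, relation (4.1) gives
$$T[\varepsilon+1]\,\rho=y_j\,T[\varepsilon].$$

Apply this $m$ times, starting from $\varepsilon_i=(i-1)m\bmod n$. The $i$-th entry passes from $n-1$ to $0$ exactly $b_i$ times, so $T[\varepsilon+m]\rho^m=y^bT[\varepsilon]$. As $\varepsilon_1=0$, the word $\theta=T[\varepsilon]$ does not involve $T_1$. Also $\varepsilon+m=(\varepsilon_2,\dots,\varepsilon_n,0)$, so $T[\varepsilon+m]=T_{n-1}\cdots T_1\theta$. This is the first claim.

Substitute it into Lemma 4.1 and move $T_{n-1}\cdots T_1\theta$ to the left of $A$. By (4.2), $\mathrm{ev}_nT_{n-1}\cdots T_1=t^{-(n-1)/2}\mathrm{ev}_1$. The factors $\theta$ and $\theta^{-1}$ pass through $\mathrm{ev}_1$ and $\iota$ with their indices lowered by one, and they cancel in the trace. ∎

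### 4.3. The Hall–Littlewood basis

For $\lambda\in\mathbb Z^n$, define the ***nonsymmetric Hall–Littlewood polynomial*** $E_\lambda$ by
$$E_\lambda=y^\lambda\ \text{ if }\lambda_1\le\dots\le\lambda_n,\qquad E_{s_i\lambda}=T_i^{-1}E_\lambda\ \text{ if }\lambda_i<\lambda_{i+1}.$$
The braid relations make this well defined. If $\lambda_i=\lambda_{i+1}$, they turn $T_i^{-1}$ into some $T_k^{-1}$ acting on an $s_k$-invariant monomial, so $T_i^{-1}E_\lambda=t^{1/2}E_\lambda$.

At $t^{1/2}=1$, the homogeneous element $E_\lambda$ becomes $y^\lambda$. Hence the $E_\lambda$ with $\lambda\in\mathbb Z^n_{\ge0}$ form a basis of $K[y]$. Dividing by powers of $y_1\cdots y_n$ shows that all the $E_\lambda$ form a basis of $K[y^{\pm1}]$.

Put $g_i=n\lambda_i+i-1$. For $I\subseteq[1,n]$, with indicator vector $\mathbf 1_I$, let
$$d(\lambda,I)=\#\{(i,j): i\in I,\ j\notin I,\ 0<g_i-g_j<n\}.$$
The inequality says that either $\lambda_i=\lambda_j$ and $i>j$, or $\lambda_i=\lambda_j+1$ and $i<j$.

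**Lemma 4.3.** *The following identities hold.*

*(a) $E_{(c,\mu)}=y_1^c\,\iota E_\mu$ if no entry of $\mu$ is less than $c$.*

*(b) $\rho E_\lambda=E_{\rho\lambda}$, where $\rho\lambda=(\lambda_n+1,\lambda_1,\dots,\lambda_{n-1})$.*

*(c) $e_k(y_1^{-1},\dots,y_n^{-1})\,E_\lambda=\sum_{|I|=k}t^{d(\lambda,I)/2}E_{\lambda-\mathbf 1_I}$.*

*Proof.* (a) Sorting $(c,\mu)$ does not involve the first position.

(b) Since $\rho T_i=T_{i+1}\rho$, we may assume $\lambda_1\le\dots\le\lambda_{n-1}$. Let $\mu$ be the increasing rearrangement of $\lambda$, and let $j$ be the last position with $\mu_j=\lambda_n$. Then $E_\lambda=T_{n-1}^{-1}\cdots T_j^{-1}y^\mu$, and
$$\rho E_\lambda=y_1T_1\cdots T_{j-1}\,y^\mu=T_1^{-1}\cdots T_{j-1}^{-1}\,y_jy^\mu=E_{\rho\lambda}.$$

(c) First let $\lambda$ be weakly increasing. Then $\lambda-\mathbf 1_I$ has exactly $d(\lambda,I)$ inversions, each between entries that differ by $1$. Since $T_i^{-1}y_{i+1}=t^{-1/2}y_i$, we get $E_{\lambda-\mathbf 1_I}=t^{-d(\lambda,I)/2}y^{\lambda-\mathbf 1_I}$, as required.

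Now assume (c) for some $\lambda$ with $\lambda_i<\lambda_{i+1}$, and apply $T_i^{-1}$, which commutes with $e_k$. Each $\mu=\lambda-\mathbf 1_I$ has $\mu_i\le\mu_{i+1}$. So $T_i^{-1}E_\mu=E_{s_i\mu}$, with an extra factor $t^{1/2}$ when $\mu_i=\mu_{i+1}$. Equality means that $\lambda_{i+1}=\lambda_i+1$, $i+1\in I$ and $i\notin I$. In that case $d(s_i\lambda,s_iI)=d(\lambda,I)+1$, and in all other cases the two are equal. This gives (c) for $s_i\lambda$. ∎

Let $\mathcal N$ be the span of the $E_\lambda$ for which $\lambda$ has a negative entry. Then $K[y^{\pm1}]=K[y]\oplus\mathcal N$, and $\mathcal N$ is stable under $T_1^{\pm1},\dots,T_{n-1}^{\pm1}$. By (c), it is stable under symmetric polynomials in the $y_i^{-1}$. By (a), it contains $y_1^{-k}K[y_2,\dots,y_n]$ for every $k\ge1$.

**Lemma 4.4.** *Expand $\Omega=\prod_{i,j}\kappa(y_i,x_j)$ in powers of the $x_j$. For $G\in K[y]$, we have $AG\equiv\Omega G$ modulo $\mathcal N$, coefficient by coefficient.*

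*Proof.* By the stability of $\mathcal N$, it suffices to treat one factor $A(x)$. Put $G^+=G(y_2,\dots,y_{n+1})$ with $y_{n+1}=x$, and let
$$B=T_n\cdots T_1,\qquad B'=T_n^{-1}\cdots T_1^{-1}.$$
By (4.1), $xB'=By_1$. Telescoping gives
$$B-B'=(t^{-1/2}-t^{1/2})\sum_{j=1}^n(T_{j-1}^{-1}\cdots T_1^{-1})(T_n\cdots T_{j+1}).$$
The operator $T_n\cdots T_{j+1}$ does not involve $y_1$. So for $k\ge1$, each summand sends $y_1^{-k}G^+$ into $\mathcal N[x]$. Hence
$$x^kB\,y_1^{-k}G^+\equiv x^kB'\,y_1^{-k}G^+=x^{k-1}B\,y_1^{-(k-1)}G^+ \pmod{\mathcal N[x]}.$$
By induction, $A(x)G\equiv x^k\,U_n\cdots U_1\,y_1^{-k}G^+$ for every $k$.

Expand this product using $U_i=\kappa s_i+(1-\kappa)$. Choosing $\kappa s_i$ in every factor gives $\prod_i\kappa(y_i,x)\,G$. In every other term, $y_1^{-k}$ becomes $y_j^{-k}$ for some $j\le n$, and the rational coefficient is regular at $x=0$. Those terms are therefore $O(x^k)$. Now let $k\to\infty$. ∎

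### 4.4. A Finite Rational Shuffle Theorem

**Theorem 4.5.** *The series $\mathcal H_{(m,n)}$ is symmetric in $x$, and*
$$P^{(r)}_{(m,n)}\cdot1=\mathcal H_{(m,n)}\big[(1-t)(x_1+\dots+x_r);q,t\big].$$

*Proof.* We compute the trace of Lemma 4.2 in the basis $E_\mu$. By Lemma 4.3(a), $\iota E_\mu=E_{(0,\mu)}$ and $\mathrm{ev}_1E_{(0,\mu)}=E_\mu$. If $\lambda\in\mathbb Z_{\ge0}^n$ and $\lambda_1>0$, then $E_\lambda\in\rho K[y]$ by Lemma 4.3(b), so $\mathrm{ev}_1E_\lambda=0$. Lemma 4.4 now gives $P^{(r)}_{(m,n)}\cdot1=\phi(\Omega)$. Here, for a symmetric function $G$ evaluated at the $y_i^{-1}$,
$$\phi(G)=t^{-(n-1)/2}\sum_{\lambda\in\mathbb Z_{\ge0}^n,\ \lambda_1=0}q^{|\lambda|}\,[E_\lambda]\big(G\,E_{\rho^m\lambda}\big).$$
Only the degree $m$ part of $G$ contributes. We evaluate $\phi$ on $e_{\mathbf w}=e_{w_1}\cdots e_{w_l}$, where $\mathbf w$ is a weak composition of $m$.

Encode $\lambda$ by the set $\Delta=\bigcup_i(g_i+n\mathbb Z_{\ge0})$. Then:

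- $\rho$ sends $\Delta$ to $\Delta+1$;
- the sum runs over the sets with $\min\Delta=0$, and $|\lambda|=|\mathbb Z_{\ge0}\setminus\Delta|$;
- subtracting $\mathbf 1_I$ adjoins the elements $g_i-n$ for $i\in I$.

By Lemma 4.3(c), the terms of $\phi(e_{\mathbf w})$ are therefore indexed by the chains
$$\Delta=\Delta_1\supseteq\dots\supseteq\Delta_{l+1}=\Delta+m,\qquad |\Delta_i\setminus\Delta_{i+1}|=w_i,\qquad \Delta_i+n\subseteq\Delta_{i+1}.$$
Writing $\Delta_i=\{f\ge i\}$ identifies these chains with the strict $f\in\mathcal F_l$ of weight $\mathbf w$. The power of $q$ is $\mathtt{area}(f)$.

In the step from $\Delta_{i+1}$ to $\Delta_i$, the generators that move are the $a+n$ with $f(a)=i$. Those that stay are the $g$ with $f(g-n)<i<f(g)$. So the total of the statistics $d$ counts the pairs $(a,h)$, with $a$ taken modulo $m$ and $0<h<n$, such that
$$f(a+h-n)<f(a)<f(a+h).$$
Because $f$ is strict, at most one of these two inequalities fails. The right one fails for $\mathtt{codinv}^*(f)$ pairs. So does the left one, by the substitution $(a,h)\mapsto(a+h-n,\,n-h)$. The exponent of $t$ is thus
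$$-\frac{n-1}2+\frac{m(n-1)-2\,\mathtt{codinv}^*(f)}2=\delta-\mathtt{codinv}^*(f).$$
By (2.2), $\phi(e_{\mathbf w})=[x^{\mathbf w}]\,\mathcal H^*_{(m,n)}$.

Since the $e_k$ commute, $\mathcal H^*_{(m,n)}$ is symmetric. Recall that a Schur function is the sum of $Q_J$ over the descent sets of its standard tableaux [St, Thm. 7.19.7]. Transposing tableaux shows that $Q_J\mapsto Q_{[1,m-1]\setminus J}$ restricts to the involution $\omega$ on symmetric functions. Hence $\mathcal H_{(m,n)}=\omega\mathcal H^*_{(m,n)}$ is symmetric. In the Hall inner product,
$$\phi(e_{\mathbf w})=\langle\mathcal H^*_{(m,n)},h_{\mathbf w}\rangle=\langle\mathcal H_{(m,n)},e_{\mathbf w}\rangle,$$
so $\phi=\langle\mathcal H_{(m,n)},\cdot\,\rangle$. The classical Cauchy identity
$$\Omega=\sum_\mu s_\mu[(1-t)(x_1+\dots+x_r)]\;s_\mu(y_1^{-1},\dots,y_n^{-1})$$
completes the proof. ∎

For example, $\mathcal H_{(2,3)}=(q+t)h_2+e_2$. For $r=1$, both sides of the theorem equal $q(1-t)x_1^2$.

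**Corollary 4.6.** *Let $\Psi$ be the automorphism of $\Lambda_r=K[p_1,\dots,p_r]$ with $\Psi(p_k)=p_k/(1-t^k)$ for $k\le r$. In the conjugate of the polynomial representation by $\Psi$, we have $P^{(r)}_{(m,n)}\cdot1=C^{(r)}_{(m,n)}$ whenever $m\le r$.*

*Proof.* For $m\le r$, the function $\mathcal H_{(m,n)}$ is a polynomial in $p_1,\dots,p_r$, so $\Psi$ undoes the substitution in Theorem 4.5. Apply Theorem 2.4. ∎

### 4.5. The uncorrected statement

Some restriction on $m$ is necessary in Corollary 4.6, whichever isomorphism is used.

**Proposition 4.7.** *Fix $r\ge1$ and $c,\alpha,\beta\in K^\times$, and normalize the generators as $\widetilde P_{(m,n)}=c\,\alpha^m\beta^nSW_{m,n}S$. No action of $\mathbb{SH}(r)^{++}$ on $\Lambda_r$ that is isomorphic to the polynomial representation satisfies $\widetilde P_{(m,n)}\cdot1=C^{(r)}_{(m,n)}$ for all coprime $m,n>0$.*

*Proof.* Suppose $\Theta$ is an isomorphism from the polynomial representation to such an action, and put $u=\Theta^{-1}(1)$. Then $C^{(r)}_{(m,n)}=\Theta(\widetilde P_{(m,n)}u)$.

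Measure elements of $K$ by their degree in $t$. Each $U_i$ raises the largest degree of a coefficient by at most $1$, while $X$ and $\pi$ do not raise it. Fix $m$. All the polynomials $W_{m,n}u$ then lie in one finite-dimensional space, on which $\Theta S$ is a fixed linear map. So, as $n\to\infty$, the coefficients of $C^{(r)}_{(m,n)}$ have degree at most
$$(r-1+\deg\beta)\,n+O(1).$$

On the other hand, $f(a)=1+r\lfloor a/m\rfloor$ lies in $\mathcal F_r$ and has no inversions. Thus $C^{(r)}_{(m,n)}$ has degree $\delta=(m-1)(n-1)/2$ in $t$. This is a contradiction once $(m-1)/2>r-1+\deg\beta$. ∎

**Remark 4.8.** The same proof applies if the Hecke parameter is $t^{-1}$, or if the generators are rescaled by arbitrary powers of $q$. The argument of [GSV] breaks at its Lemma 4.5, which claims that the Macdonald operator on symmetric functions in infinitely many variables preserves $K[p_1,\dots,p_r]$. For $r=1$ this would make $p_1^2$ an eigenvector, but $p_1^2$ is not a multiple of either Macdonald polynomial of degree $2$.
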